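\documentclass{elsarticle}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newcommand{\kB}{{k_{\mathrm B}}}
\newcommand{\sR}{s_{\mathrm R}}
\newcommand{\sint}{s_{\mathrm{int}}}
\newcommand{\ered}{\eta_{\mathrm{red}}}
\newcommand{\vv}[1]{\mathbf{#1}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Av}[1]{\Big\langle #1\Big\rangle}

\begin{document}

\begin{frontmatter}
\title{Proof of a lower bound for the shear viscosity to entropy density ratio
in dense liquids of randomly scattering hard spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kovtun \emph{et al.} conjectured that the shear viscosity $\eta$ and entropy
density $s$ of a fluid obey $\eta/s\geq\hbar/(4\pi\kB)$. For dense liquids, the
evidence has come from experimental data and from approximate or conditional
theories. Here we prove the inequality for the exact many-body dynamics of
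classical hard spheres whose collisions conserve energy and momentum but have a
random outcome. The key result is $\eta\geq 5P^2/(F\kB T\gamma)$, where $P$ is
the pressure, $\gamma$ the collision rate per unit volume, and $F$ a number
fixed by a single collision. It holds at all densities and for arbitrary
mixtures, without molecular chaos or any hypothesis on the stress
autocorrelation function. For identical, diffusely scattering atoms $F=15$. The
reduced viscosity of Rosenfeld is then at least $0.42$, and
$\eta/s\geq0.415\,\hbar/\kB$, five times the conjectured value, whatever the
mass, diameter, density and temperature. The minimum of $\eta/s$ on an isobar
grows at least as $P^{1/2}/\log P$. Purely specular collisions are not covered.
\end{abstract}
\end{frontmatter}

\section{Background and outline}

Since the work of Rosenfeld \cite{Rosenfeld}, the shear viscosity $\eta$ of a
dense liquid has been known to correlate closely with its entropy. Kovtun
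\emph{et al.} \cite{KSS} suggested a relation of another kind, the inequality
\begin{equation}
\frac{\eta}{s}\geq\frac{\hbar}{4\pi\kB},
\label{eq:KSS}
\end{equation}
where $s$ is the entropy per unit volume. Angilella \emph{et al.}
\cite{Angilella} confronted Eq.~(\ref{eq:KSS}) with data on insulating and
metallic liquids, and with the approximate hard sphere viscosity of
Longuet-Higgins and Pople \cite{LHP}. They found no exception, and left open the
question of a proof. Such a proof has to use some property of the fluid, since
violations have been found in certain gauge theories \cite{Kats} and in gases
with very many species \cite{Cohen}.

Later work has clarified the size of the viscosity minimum. Trachenko and
Brazhkin \cite{Trachenko} estimated it from fundamental constants. Khrapak and
Khrapak \cite{Khrapak} observed that Rosenfeld's reduced viscosity
\begin{equation}
\ered=\eta\,\rho_N^{-2/3}(M\kB T)^{-1/2},
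\end{equation}
with $\rho_N$ the number density and $M$ the particle mass, has a minimum near
$0.6$ in many fluids. Inequalities have been harder to obtain. Those based on
hydrodynamic fluctuations \cite{KMR,Chafin} involve a loop expansion and a
cutoff. Nussinov and Chakrabarty \cite{Nussinov} bound the short-time part of
the Green-Kubo integral. Koh and Jhe \cite{Koh} have recently found the optimal
bounds that follow from spectral moments when the stress autocorrelation is
assumed never to be negative, and they show that the second moment gives no
bound without such an assumption. Unconditional results exist for a periodic
system of two disks \cite{Bunimovich}, and variational principles are available
for stochastic lattice gases \cite{Esposito} and Brownian suspensions (see,
\emph{e.g.}, \cite{Olszewski}). We know of no proof of Eq.~(\ref{eq:KSS}) for a
many-particle hard sphere fluid at liquid densities.

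Such a proof is given here for spheres which scatter at least partly diffusely.
Their structure and thermodynamics are exactly those of the hard sphere fluid
considered in \cite{Angilella}, and all recollisions and caging effects are
retained. Section~\ref{sec:model} defines the model. In Section~\ref{sec:main}
we bound its zero-frequency viscosity by static quantities.
Section~\ref{sec:liquids} draws the consequences for $\ered$ and $\eta/s$, and
Section~\ref{sec:summary} discusses what remains open. Two Appendices supply the
construction of the dynamics and the integrability used in the derivation.

\section{Hard sphere model of a dense liquid with random collisions}
\label{sec:model}

We take $N\geq2$ spheres, with masses $M_i$ and contact distances $\sigma_{ij}$,
in a periodic cube of side $L>2\max\sigma_{ij}$ and volume $V$. The set $Q$ of
non-overlapping configurations is supposed to have positive volume. To describe
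molecules, each sphere may carry discrete internal levels, of energy
$\epsilon_i$, which change only in collisions. Spheres without such levels will
be called atoms. In equilibrium, denoted by $\av{\cdots}$, the positions are
uniform on $Q$, the levels have Boltzmann weights, and the velocities are
Maxwellian with zero total momentum. In terms of the contact densities
$c_{ij}=\av{\delta(r_{ij}-\sigma_{ij}^+)}$ and reduced masses $\mu_{ij}$, the
virial pressure $P$ and the number $\gamma$ of collisions per unit volume and
time are
\begin{equation}
\frac{PV}{\kB T}=N-1+\frac13\sum_{i<j}\sigma_{ij}c_{ij},\qquad
\gamma V=\sum_{i<j}c_{ij}\left(\frac{\kB T}{2\pi\mu_{ij}}\right)^{1/2}.
\label{eq:static}
\end{equation}

The spheres move freely between collisions. When $i$ and $j$ touch, we put
$\vv n=\vv r_{ij}/\sigma_{ij}$ and $\vv u=\vv v_i-\vv v_j$, and drop the pair
indices. Let $\vv w=-\vv u$ before the collision and $\vv w'=\vv u'$ after it,
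so that both vectors lie in the half space $\vv w\cdot\vv n>0$. We write $z$ for
$\vv w$ together with the two internal levels, and $z'$ for the outgoing values.
The equilibrium distribution of $z$ among collisions is
\begin{equation}
\varpi(dz)\propto(\vv w\cdot\vv n)\,e^{-E/\kB T}\,d^3w,\qquad
E=\tfrac12\mu w^2+\epsilon_i+\epsilon_j .
\label{eq:flux}
\end{equation}
A collision preserves the centre of mass velocity of the pair, and draws $z'$
from a rotationally covariant probability kernel $K(z,dz')$. This kernel
conserves $E$ and obeys reciprocity, meaning that $\varpi(dz)K(z,dz')$ is
symmetric in $z$ and $z'$. Thus $K$ is a self-adjoint contraction on
$L^2(\varpi)$.

Diffuse scattering, denoted by $\Pi$, draws $z'$ from $\varpi$ at the given $E$.
For atoms it is the cosine law, and for molecules it is an energy exchange of
the Borgnakke-Larsen type \cite{Borgnakke}. As an operator, $\Pi$ is the
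orthogonal projection on functions of $E$. We require that
\begin{equation}
K=\alpha\Pi+(1-\alpha)K_0,\qquad 0<\alpha\leq1,
\label{eq:K}
\end{equation}
where $K_0$ is any kernel with the properties just listed. Specular reflection
for $K_0$ gives the Maxwell law, familiar from gas-surface scattering. Since $K$
commutes with $\Pi$, and has norm at most $1-\alpha$ on the null space of $\Pi$,
both $1+K$ and $1-K$ are invertible on that space.

Cohesion may be included through an energy depending only on the volume, as in
the van der Waals liquid of Longuet-Higgins and Widom \cite{Widom}, or in the
plasma-corrected equation of state used for Li in \cite{Angilella}. Such a term
changes neither the motion nor the entropy at given $\rho_N$ and $T$. All our
results then hold with $P$ read as the thermal pressure,
$T(\partial P_{\mathrm{tot}}/\partial T)_V$.

To define the viscosity, let $[\vv a\vv b]$ be the symmetric traceless part of
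$\vv a\otimes\vv b$, and write $|X|^2=X:X$ for tensors. Sphere $i$ receives the
impulse $\mu(\vv w+\vv w')$ in a collision. The shear stress, integrated over
the volume and over a time $t$, is therefore
\begin{gather}
X=\int_0^tA(t')\,dt'+\sum_k\,(J_k^-+J_k^+),
\label{eq:X}\\
A=\sum_iM_i[\vv v_i\vv v_i],\qquad
J^-=\sigma\mu[\vv n\vv w],\qquad J^+=\sigma\mu[\vv n\vv w'].
\nonumber
\end{gather}
Here and below, $k$ and $l$ run over the successive collisions, at times
$0<t_k\leq t$. The Helfand form \cite{Helfand,Alder} of the Green-Kubo formula,
averaged as usual over the five shear components, is
\begin{equation}
\eta_N(t)=\frac{\av{|X|^2}}{20\,\kB TVt}.
\label{eq:Helfand}
\end{equation}
By $\eta$ we shall mean any limit point of $\eta_N(t)$, finite or not, as $N$
and $t$ tend to infinity at fixed density. The order of the limits will play no
role.

\section{Exact inequality relating shear viscosity $\eta$ to pressure and
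collision rate}
\label{sec:main}

The collision law enters through one number,
\begin{equation}
F=\Av{h:\frac{1-K}{1+K}\,h}_c,\qquad
h=(1-\Pi)\,\frac{\mu[\vv w\vv w]}{\kB T},
\label{eq:F}
\end{equation}
where $\av{\cdots}_c$ is the equilibrium average over collisions. Our central
result is the following.

\medskip
\noindent\emph{For any given $N\geq2$ spheres, any collision law (\ref{eq:K}),
all but finitely many volumes $V$, and every $t>0$, the fluidity obeys}
\begin{equation}
\frac{1}{\eta_N(t)}\leq\frac{F\,\kB T\gamma}{5P^2}+\frac{2}{Pt}.
\label{eq:main}
\end{equation}

\noindent The excluded volumes are those at which some of the spheres can jam
(\ref{app:moment}), and we avoid them from now on. Because
$P\geq(N-1)\kB T/V$, the last term vanishes as $t\to\infty$, uniformly in $N$.
Hence
\begin{equation}
\eta\geq\frac{5P^2}{F\,\kB T\gamma}.
\label{eq:dc}
\end{equation}
In limiting formulae such as this, static quantities are understood as limits
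along the same sequence of systems, or a subsequence of it.

\subsection{Derivation from forward and backward collision sums}

We shall construct a second fluctuating tensor $Y$ for which both $\av{|Y|^2}$
and $\av{X:Y}$ can be calculated exactly. This is a Cram\'er-Rao argument on
trajectories, in the spirit of the fluctuation-response inequality of Dechant
and Sasa \cite{Dechant} and of variational bounds for Markov processes
\cite{Komorowski}. The device of using both directions of time is due to Lyons
and Zheng \cite{Lyons}. We set $\kB T=1$ in this subsection and the next.

Three properties of the equilibrium dynamics are established in
\ref{app:dynamics}. It is stationary. Its law is unchanged when time and all
velocities are reversed, an operation which exchanges $z$ and $z'$ in each
collision. Finally, for any integrable function $\phi$ of a collision,
\begin{equation}
\Av{\sum_k\phi_k}=\gamma Vt\,\av{\phi}_c .
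\label{eq:Campbell}
\end{equation}

Let $a=(1+K)^{-1}h$, and associate with each collision the tensors
\begin{equation}
\psi=a(z')-(Ka)(z),\qquad\psi^*=a(z)-(Ka)(z').
\end{equation}
Given the whole history up to the incoming state, $\psi$ has zero mean. Time
reversal turns $\psi$ into $\psi^*$. We choose
\begin{equation}
Y=A(0)+\sum_k\psi_k .
\label{eq:Y}
\end{equation}
Whether $t_k\leq t$ is decided before $z_k'$ is drawn, so the terms in
Eq.~(\ref{eq:Y}) are martingale differences and are mutually orthogonal.
Moreover, $\av{|\psi|^2}_c=\av{a:(1-K^2)a}_c=F$. In mass-weighted Jacobi
coordinates, $A=\sum[\boldsymbol\zeta\boldsymbol\zeta]$ is a sum over $N-1$
independent standard Gaussian vectors, each contributing
$\frac23\av{\zeta^4}=10$ to $\av{|A|^2}$. Eq.~(\ref{eq:Campbell}) then gives
\begin{equation}
\av{|A|^2}=10(N-1),\qquad\av{|Y|^2}=10(N-1)+F\gamma Vt .
\label{eq:YY}
\end{equation}

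We turn to $\av{X:Y}$. The tensor $A$ is constant in free flight. Its dependence
on the relative velocity of a pair is through $\mu[\vv u\vv u]$, which is
\emph{even} in $\vv u$. Since $E$ is conserved, the jump of $A$ in a collision
is
\begin{equation}
A^+-A^-=\mu[\vv w'\vv w']-\mu[\vv w\vv w]=h(z')-h(z)=\psi-\psi^*,
\label{eq:jump}
\end{equation}
the last step following from $h=(1+K)a$. The same $Y$ can therefore be written,
for every $t'$ between $0$ and $t$, as
\begin{equation}
Y=\sum_{t_k\leq t'}\psi_k^*+A(t')+\sum_{t_k>t'}\psi_k .
\label{eq:split}
\end{equation}
Given the state at time $t'$, the last sum has zero mean, and by time reversal
so has the first. Thus
\begin{equation}
\av{A(t'):Y}=\av{|A|^2}=10(N-1).
\label{eq:AY}
\end{equation}

For the collisional stress we use Eq.~(\ref{eq:split}) with $t'$ just before
collision $l$ when multiplying $J_l^-$, and just after it when multiplying
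$J_l^+$. Now $J_l^-$ is fixed before $z_l'$ is drawn, and $J_l^+$ before
$z_{l+1}'$ is drawn. Consequently
\begin{equation}
\Av{\sum_lJ_l^-:\sum_{k\geq l}\psi_k}=\Av{\sum_lJ_l^+:\sum_{k>l}\psi_k}=0 .
\label{eq:forward}
\end{equation}
The interchange of the average with the sum over $l$ is justified in
\ref{app:moment}. The time reverse of Eq.~(\ref{eq:forward}) is
\begin{equation}
\Av{\sum_lJ_l^+:\sum_{k\leq l}\psi_k^*}=\Av{\sum_lJ_l^-:\sum_{k<l}\psi_k^*}=0 .
\end{equation}
All correlations between different collisions have thus dropped out, leaving
\begin{equation}
\Av{\sum_l(J_l^-+J_l^+):Y}=\gamma Vt\,\av{J^-:A^-+J^+:A^+}_c .
\label{eq:JY}
\end{equation}

To evaluate this static average, take $\mu^{1/2}\vv u$ as the first Jacobi
vector. The remainder $A-\mu[\vv u\vv u]$ has zero mean and is independent of
$\vv n$ and $\vv u$, so it does not contribute. Also
$[\vv n\vv w]:[\vv w\vv w]=\frac23(\vv n\cdot\vv w)w^2$. With the flux factor in
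Eq.~(\ref{eq:flux}), the incoming and outgoing terms supply the two halves of a
Maxwellian integral. The right-hand side of Eq.~(\ref{eq:JY}) is then
\begin{equation}
\frac{2t}{3}\sum_{i<j}\sigma_{ij}c_{ij}\,\mu_{ij}^2\av{(\vv n\cdot\vv u)^2u^2}
=\frac{10t}{3}\sum_{i<j}\sigma_{ij}c_{ij}.
\end{equation}
Adding the time integral of Eq.~(\ref{eq:AY}), and comparing with
Eq.~(\ref{eq:static}), we reach the exact identity
\begin{equation}
\av{X:Y}=10\,PVt .
\label{eq:XY}
\end{equation}
The Schwarz inequality, with Eqs.~(\ref{eq:Helfand}), (\ref{eq:YY}) and
(\ref{eq:XY}), now yields
\begin{equation}
\frac1{\eta_N(t)}\leq\frac{20Vt\,\av{|Y|^2}}{\av{X:Y}^2}
=\frac{F\gamma}{5P^2}+\frac{2(N-1)}{P^2Vt}.
\end{equation}
Since $N-1\leq PV$, this proves Eq.~(\ref{eq:main}).

\subsection{Values of the collision factor $F$}

Under Eq.~(\ref{eq:flux}), $\av{\mu w^2}_c=4$ and $\av{\mu^2w^4}_c=24$. The
direction $\vv e=\vv n\cos\theta+\vv e_\perp$ of $\vv w$ is independent of $w$
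and of the levels, with $\av{\cos^m\theta}_c=2/(m+2)$. Hence
$\Pi(\mu[\vv w\vv w])=\frac14[\vv n\vv n]\,\Pi(\mu w^2)$. As
$|[\vv e\vv e]|^2=|[\vv n\vv n]|^2=\frac23$, we find
\begin{equation}
\av{|h|^2}_c=16-\frac1{24}\av{\{\Pi(\mu w^2)\}^2}_c .
\end{equation}
For atoms $\Pi(\mu w^2)=\mu w^2$, and this equals $15$. For molecules it is at
most $16-4^2/24=46/3$. By the spectral theorem, $F\leq r\av{|h|^2}_c$ with
$r=(2-\alpha)/\alpha$, equality holding at $\alpha=1$. So
\begin{equation}
F\leq15\,r\quad\text{(atoms)},\qquad F\leq\tfrac{46}{3}\,r\quad
\text{(molecules)}.
\label{eq:Fbound}
\end{equation}
In particular, any mixture of diffusely scattering atoms obeys
$\eta\geq P^2/(3\kB T\gamma)$.

For atoms with the Maxwell law, $F$ is known exactly. Specular reflection sends
$\vv e_\perp$ to $-\vv e_\perp$. The odd part of $h$ is
$2\mu w^2\cos\theta\,[\vv n\vv e_\perp]$, with mean square
$48\av{\cos^2\theta\sin^2\theta}_c=8$, so that the even part has mean square
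$7$. On these parts $K$ has the eigenvalues $-(1-\alpha)$ and $1-\alpha$, whence
\begin{equation}
F=8r+7/r .
\label{eq:Maxwell}
\end{equation}

The dilute atomic gas indicates how much is lost in Eq.~(\ref{eq:dc}). There the
first Chapman-Enskog approximation \cite{Chapman} can be written as
$10P^2/(F_1\gamma)$, with $F_1=\av{h:(1-K)h}_c$. Our bound is the fraction
$F_1/2F$ of this value. The fraction is $1/2$ for diffuse scattering. It is
$1-\alpha/2$ when $K_0$ is back-scattering, $z'=z$, and so comes arbitrarily
close to unity within the class (\ref{eq:K}).

\section{Consequences for reduced viscosity and for the ratio $\eta/s$}
\label{sec:liquids}

We now specialize to spheres of one mass $M$ and one diameter $\sigma$, and
write $\kappa=15/F$. This factor is unity for diffusely scattering atoms, and is
at least $45/46$ for diffusely scattering molecules.

\subsection{Viscosity bounded in terms of the excess entropy}

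Let $Z=1+(\sigma/3N)\sum_{i<j}c_{ij}$, which becomes the compressibility factor
$P/\rho_N\kB T$ for large $N$. Rosenfeld's excess entropy $\sR\geq0$ is defined
by $\mathrm{vol}(Q)=V^Ne^{-N\sR}$, and differentiation with respect to $\sigma$
gives $Z=1+\partial\sR/\partial\log\rho_N$. From Eq.~(\ref{eq:static}),
$\gamma=3\rho_N(Z-1)(\kB T/\pi M)^{1/2}/\sigma$, and Eq.~(\ref{eq:dc}) becomes
\begin{equation}
\eta\geq\kappa\,\frac{\sqrt\pi}{9}\,\rho_N\sigma\,(M\kB T)^{1/2}\,
\frac{Z^2}{Z-1}.
\label{eq:etaZ}
\end{equation}

This may be set beside the formula
$\frac25\rho_N\sigma(M\kB T/\pi)^{1/2}(Z-1)$ of Longuet-Higgins and Pople
\cite{LHP}, adopted in \cite{Angilella}. That formula is the instantaneous part
of the Green-Kubo expression for smooth spheres \cite{Ernst}, and omits all
memory. Eq.~(\ref{eq:etaZ}) has the same form at large $Z$, but bounds the
complete viscosity of the present model. For $\kappa=1$, the ratio of the two
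expressions is $(5\pi/18)Z^2/(Z-1)^2$. It exceeds unity for $Z\leq15$, and thus
up to freezing, where $Z\simeq12.5$. Furthermore, $Z^2/(Z-1)\geq4$, so that the
kinematic viscosity obeys
\begin{equation}
\frac{\eta}{M\rho_N}\geq0.78\,\kappa\,\sigma\left(\frac{\kB T}{M}\right)^{1/2},
\end{equation}
a rigorous counterpart of the minimum estimated in \cite{Trachenko}.

The diameter can be eliminated without an approximate equation of state. Let
$p_f=\pi\rho_N\sigma^3/6$ be the packing fraction, and fix all spheres but the
first. Its centre is then uniform on a region of volume at least $V(1-8p_f)$,
whose boundary has area at most $4\pi\sigma^2N$. For $p_f<1/8$ it follows that
\begin{equation}
Z-1=\frac\sigma6\sum_{j\neq1}c_{1j}\leq\frac{4p_f}{1-8p_f},
\qquad\text{or}\qquad 4p_f\geq\frac{Z-1}{2Z-1}.
\end{equation}
The second form is trivially true for $p_f\geq1/8$ as well. Inserting it in
$\rho_N\sigma=\rho_N^{2/3}(6p_f/\pi)^{1/3}$, we obtain from Eq.~(\ref{eq:etaZ})
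\begin{equation}
\ered\geq\kappa\,\frac{\sqrt\pi}{9}\left(\frac{3}{2\pi}\right)^{1/3}
\frac{Z^2}{(Z-1)^{2/3}(2Z-1)^{1/3}} .
\label{eq:red}
\end{equation}
This is an exact relation of Rosenfeld's kind: for a given collision law,
$\ered$ is bounded by a function of $\partial\sR/\partial\log\rho_N$ alone. The
right-hand side diverges as $Z\to1$ and as $Z\to\infty$. Its only stationary
point satisfies $3(Z-1)^2=Z$, \emph{i.e.} $Z=(7+\sqrt{13})/6$. Evaluating it
there, we find at every density
\begin{equation}
\ered\geq0.4207\,\kappa .
\label{eq:floor}
\end{equation}
For $\kappa=1$, this is $70\%$ of the minimum observed in real fluids
\cite{Khrapak}.

\subsection{The ratio $\eta/s$ at arbitrary density and temperature}

Planck's constant enters through the ideal gas entropy. With
$\lambda=(2\pi\hbar^2/M\kB T)^{1/2}$ and $\xi=(\rho_N\lambda^3)^{-1/3}$, the
entropy density is
\begin{equation}
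\frac{s}{\rho_N\kB}=\frac52+\sint+3\log\xi-\sR\leq\frac52+\sint+3\log\xi,
\label{eq:s}
\end{equation}
where $\kB\sint\geq0$ is the internal entropy per particle. We consider states
with $s>0$. Eq.~(\ref{eq:floor}) reads
$\eta\geq0.4207\sqrt{2\pi}\,\kappa\,\xi\rho_N\hbar$, and so
\begin{equation}
\frac\eta s\geq\frac{1.0545\,\kappa\,\xi}{\frac52+\sint+3\log\xi}\,
\frac\hbar\kB .
\label{eq:xi}
\end{equation}
The inequality $1+\log x\leq x$, with $x=\xi e^{\sint/3-1/6}$, shows that the
denominator is at most $3x$. We conclude that, for every mass, diameter, density
and temperature,
\begin{equation}
\frac\eta s\geq0.415\,\kappa\,e^{-\sint/3}\,\frac\hbar\kB
\geq5.21\,\kappa\,e^{-\sint/3}\,\frac{\hbar}{4\pi\kB}.
\label{eq:ratio}
\end{equation}

\begin{table}[t]
\centering
\begin{tabular}{lccc}
Collision law & $F$ & $\ered\geq$ & $4\pi\kB\eta/\hbar s\geq$\\
\hline
Atoms, diffuse & $15$ & $0.42$ & $5.2$\\
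Atoms, Maxwell, $\alpha=1/2$ & $79/3$ & $0.23$ & $2.9$\\
Atoms, Maxwell, $\alpha=1/5$ & $655/9$ & $0.086$ & $1.07$\\
Molecules, diffuse & $\leq46/3$ & $0.41$ & $5.0\,e^{-\sint/3}$
\end{tabular}
\caption{Lower bounds valid at all densities and temperatures, from
Eqs.~(\ref{eq:floor}) and (\ref{eq:ratio}).}
\label{tab:bounds}
\end{table}

Table~\ref{tab:bounds} lists some cases. By Eqs.~(\ref{eq:Fbound}) and
(\ref{eq:Maxwell}), the conjecture (\ref{eq:KSS}) is proved for atoms in all
states if $\alpha\geq1/3$, whatever $K_0$ may be, and if $\alpha\geq1/5$ for the
Maxwell law. For $g$ mechanically identical species the motion is unchanged, and
the entropy of mixing adds at most $\log g$ to $\sint$. A counterexample of
Cohen's type \cite{Cohen}, made of diffusely scattering atoms, therefore needs
more than $141$ species.

The worst case in Eq.~(\ref{eq:xi}) occurs at $\xi\lesssim1$, where classical
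mechanics no longer describes a real liquid. In the classical regime $\xi\gg1$
the bound is much stronger, growing as $\xi/\log\xi$. It then implies
Eq.~(\ref{eq:KSS}) for any fixed $\alpha>0$ and $\sint$, once $\xi$ is large
enough. The inequality $\eta\geq2\pi\hbar\rho_N$ discussed in \cite{Nussinov}
likewise follows from Eq.~(\ref{eq:floor}) when $\kappa\xi\geq6$.

Near freezing, very little randomness is needed. As an illustration only, the
approximate Carnahan-Starling equation of state \cite{Carnahan} gives
$Z\simeq10.0$ and $\sR\simeq4.13$ at $p_f=0.46$. For atoms with $\xi=10$,
Eqs.~(\ref{eq:etaZ}) and (\ref{eq:s}) then give
$\eta/s\gtrsim9.9\,\kappa\hbar/\kB$. This exceeds $\hbar/4\pi\kB$ even when
$99\%$ of the collisions are specular.

\subsection{Minimum of $\eta/s$ along an isobar}

The hard sphere curve in \cite{Angilella} refers to fixed pressure, and for this
case more can be proved. Put $P^*=PM\sigma^5/\hbar^2$. We eliminate the
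temperature through $\kB T=P/\rho_NZ$, and use $Z^{3/2}/(Z-1)\geq3\sqrt3/2$ in
Eq.~(\ref{eq:etaZ}), to find
\begin{equation}
\frac{\eta}{\rho_N\hbar}\geq\kappa\,\frac{\sqrt\pi}{9}
\left(\frac{\pi P^*}{6p_f}\right)^{1/2}\frac{Z^{3/2}}{Z-1}
\geq\frac{\pi\kappa}{6\sqrt2}\left(\frac{P^*}{p_f}\right)^{1/2}.
\end{equation}
Similarly, $\xi=(P^*/2\pi Z)^{1/2}(\pi/6p_f)^{5/6}$. Since $Z\geq1$,
Eq.~(\ref{eq:s}) gives
\begin{equation}
\frac{s}{\rho_N\kB}\leq B+5\log p_f^{-1/2},\qquad
B=\tfrac32\log P^*-1.87+\sint .
\end{equation}
If $P^*\geq100$ then $B\geq5$. As $p_f\leq1$, the right-hand side is then at
most $Bp_f^{-1/2}$. The packing fraction cancels in the ratio, and everywhere on
the isobar
\begin{equation}
\frac\eta s\geq\frac{0.37\,\kappa\,\sqrt{P^*}}{\frac32\log P^*-1.87+\sint}\,
\frac\hbar\kB\qquad(P^*\geq100).
\label{eq:isobar}
\end{equation}
At the pressure $100$~MPa chosen in \cite{Angilella}, atoms with $M=28$~u and
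$\sigma=3.6$~\AA{} have $P^*\simeq2.5\cdot10^3$. With diffuse scattering, their
$\eta/s$ is then more than $23$ times $\hbar/4\pi\kB$ at every temperature.

\section{Discussion and future directions}
\label{sec:summary}

For a class of dense hard sphere liquids, the bound examined empirically in
\cite{Angilella} has been derived from the $N$-body dynamics. The derivation
rests on the identity (\ref{eq:XY}), which is valid for all times and so reaches
the zero-frequency viscosity. Neither the sign nor the decay of the stress
autocorrelation has to be known. The result also explains why these liquids lie
so far above Eq.~(\ref{eq:KSS}). Their viscosity has the classical floor
(\ref{eq:floor}), which does not contain $\hbar$, whereas their entropy depends
on $\hbar$ only logarithmically.

The limits of the proof should be stated clearly. First, the collisions must be
partly random. The factor $F$ diverges in the specular limit, and we have not
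proved Eq.~(\ref{eq:KSS}) for smooth deterministic spheres. Diffuse collisions
involve tangential impulses, and so do not conserve orbital angular momentum;
they represent rough molecules whose spin is not followed. Secondly, attraction
enters only as a uniform background. Forces of finite range would make $A$ vary
between collisions, and Eq.~(\ref{eq:split}) would acquire a further term.
Thirdly, the motion is classical, so that nothing is claimed for liquid He. The
comparisons with real fluids made above are accordingly indicative only.

As to future work, event-driven simulation with the law (\ref{eq:K}) would show
how close Eq.~(\ref{eq:etaZ}) comes to the true viscosity near freezing. On the
theoretical side, the main problem is to find a bound that stays positive as
$\alpha\to0$, with the instability of the trajectories taking over the role of
diffuse scattering.

\appendix

\section{Construction of the equilibrium dynamics, and its behaviour under time
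reversal}
\label{app:dynamics}

We follow the usual construction for billiards. Let $\nu$ be the equilibrium
measure. On the contact surface of each pair, weight the equilibrium density by
$\delta(r_{ij}-\sigma_{ij}^+)\,|\vv u\cdot\vv n|$. This defines measures $\nu_-$
on incoming states and $\nu_+$ on outgoing states, each of total mass $\gamma V$
by Eq.~(\ref{eq:static}). Under either measure, the collision variable has the
law $\varpi$, given the pair, the positions, the remaining Jacobi velocities and
the remaining levels.

Distinct contact surfaces have linearly independent normals. Multiple contacts,
like grazing ones, thus have zero surface measure, and the free flights which
begin or end at them fill a set of zero $\nu$-measure. Flights of infinite
duration are also negligible, because for almost every relative velocity the
free relative motion of two spheres is dense on the torus.

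Almost every state is therefore specified uniquely by the outgoing state $y$ at
the start of its flight and by the elapsed time $t'$, which lies between $0$ and
the flight time $\tau(y)$. The factor $|\vv u\cdot\vv n|$ is the Jacobian of
this parametrization, so that
\begin{equation}
d\nu=d\nu_+(y)\,dt',\qquad0<t'<\tau(y).
\label{eq:flow}
\end{equation}
The same holds with $\nu_-$ and the end of the flight. Hence free flight carries
$\nu_+$ to $\nu_-$. A collision carries $\nu_-$ back to $\nu_+$, because
reciprocity implies that $K$ preserves $\varpi$.

Started from $\nu_+/\gamma V$, the successive collisions thus form a stationary
Markov chain, which we extend to all integer indices. Its flight times are
positive and stationary. By the ergodic theorem their sums diverge in both
directions, so that collisions do not accumulate. Now weight the chain by the
duration of flight $0$, and place the origin of time uniformly within that
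flight. The Palm inversion formula \cite{Daley} states that the resulting
process is stationary in continuous time, with collision rate $1/\av{\tau}_c$,
and that a typical collision has the law of the original chain. By
Eq.~(\ref{eq:flow}), this process is our dynamics started from $\nu$, and
$1/\av{\tau}_c=\gamma V$. This gives stationarity and Eq.~(\ref{eq:Campbell}).

Finally, reversal of the velocities inverts free flight, exchanges $\nu_+$ with
$\nu_-$, and exchanges $z$ with $z'$. As $\varpi(dz)K(z,dz')$ is symmetric, the
reversed chain has the same law as the original one. The same is then true of
the process in continuous time.

\section{Finite mean square of the total collisional impulse}
\label{app:moment}

To complete the proof of Eq.~(\ref{eq:forward}), we show that
$\sum_k(w_k+w_k')$ has finite mean square for all but finitely many $L$. No
uniformity in $N$ is required.

Following the terminology of \cite{Baryshnikov}, call a configuration balanced
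if some nontrivial combination, with nonnegative coefficients, of the gradients
of its contact distances vanishes. In coordinates
$\vv q_i=\vv r_i/L\in[0,1)^3$, a contact is an equation
\begin{equation}
f(q)\equiv|\vv q_i-\vv q_j+\vv m|^2/\sigma_{ij}^2=L^{-2},\qquad
\vv m\in\{-1,0,1\}^3 .
\end{equation}
Each $f$ is convex on $\mathbb R^{3N}$. A balanced configuration is a stationary
point, and hence a global minimum, of a convex combination of the functions $f$
belonging to its contacts. The minimum value is $L^{-2}$. Any configuration with
the same contacts in a box of side $L'$ thus has $L'\leq L$. If it too is
balanced, then $L'=L$ by symmetry. There are finitely many possible sets of
contacts, and so balanced configurations occur at only finitely many $L$. These
are the values we exclude.

For any other $L$, the origin lies outside the convex hull of the contact
gradients at each point of $Q$. Separating the two by a hyperplane gives a
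displacement $(\vv W_1,\ldots,\vv W_N)$ such that
\begin{equation}
\vv d\cdot\vv n>1,\qquad\vv d=\vv W_i-\vv W_j,
\label{eq:W}
\end{equation}
at every contact. The same displacement serves for nearby configurations, whose
contacts are among those already present. As $Q$ is compact, a partition of
unity gives a smooth field $\vv W_i(q)$, bounded together with its derivatives,
which satisfies Eq.~(\ref{eq:W}) throughout $Q$.

Consider the virial $D=\sum_iM_i\vv v_i\cdot\vv W_i(q)$. Both $D^2$ and the rate
of change of $D$ in free flight are bounded by a constant times the kinetic
energy, which has finite moments. By stationarity, the sum of the jumps of $D$,
namely
\begin{equation}
\sum_k\mu_k\,\vv d_k\cdot(\vv w_k+\vv w_k'),
\label{eq:virial}
\end{equation}
therefore has finite mean square.

Next let $\phi(z)$ be any function with $\av{\phi^2}_c<\infty$, which may also
depend on the pair and the positions. With $b=(1-K)^{-1}(1-\Pi)\phi$,
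\begin{equation}
\phi(z)+\phi(z')-2\Pi\phi=\{b(z')-(Kb)(z)\}+\{b(z)-(Kb)(z')\}.
\label{eq:fb}
\end{equation}
Summed over the collisions, the first brace gives a martingale, of mean square
at most $\gamma Vt\av{b^2}_c$. The second gives its time reverse. The sum of the
left-hand side thus has finite mean square.

We apply this first to $\phi=\mu\,\vv d\cdot\vv w$, for which
$\Pi\phi=\frac23\mu(\vv d\cdot\vv n)\Pi w\geq\frac23\mu\,\Pi w\geq0$.
Comparison with Eq.~(\ref{eq:virial}) shows that $\sum_k(\Pi w)_k$ has finite
mean square. Applying it again with $\phi=w$, we find the same for
$\sum_k(w_k+w_k')$, and hence for $\sum_l|J_l^\pm|$.

Lastly, $\sup_l|\sum_{k\geq l}\psi_k|$ has finite mean square by Doob's maximal
inequality. By the Schwarz inequality, the series over $l$ in
Eq.~(\ref{eq:forward}) are then dominated by an integrable variable. They may be
averaged term by term, and each term vanishes by the martingale property.

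\end{document}
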